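\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\title[Components of real algebraic hypersurfaces]{On the number, shape and position of the components of real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prescribe the number of components of a nonsingular real hypersurface in $\RP^n$, the Betti numbers of each component, and the way the components are nested. We determine the least degree in which these data occur, up to a factor depending only on $n$. It is
$$\max\Big\{b^{1/n},\ \max_{\ell\geq 1}\ \ell N_\ell^{1/n}\Big\},$$
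where $b$ is the total Betti number and $N_\ell$ is the largest number of disjoint nests of depth $\ell$. For $n=3$ this answers, up to a constant factor in the degree, Hilbert's question on the number, the genera and the nesting of the sheets of a real algebraic surface.

The construction multiplies the sheets of a hypersurface repeatedly and modifies them near finitely many points at each stage. The matching restriction comes from a local form of B\'ezout's theorem for random linear sections. As an application we find hypersurfaces of degree $d$ all of whose isotopic copies in the unit ball have reach $O(1/(d\log d))$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the degree of a smooth projective hypersurface determines its topology. Over the reals the degree only limits the topology, and the first part of Hilbert's Sixteenth Problem asks for these limits: how many components there can be, what they look like, and how they are placed. Complete isotopy classifications exist for plane curves of degree at most seven and for surfaces of degree at most four (see \cite{DK}). Already for curves the number of cases grows exponentially in the square of the degree \cite{OK}.

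One way to obtain a picture valid in all degrees is to choose the hypersurface at random. Fyodorov, Lerario and Lundberg \cite{FLL} found the order of growth of the expected number of components for a large class of invariant Gaussian ensembles, and compared it with the largest possible number. Here we accept the same precision, a constant factor, but we consider all hypersurfaces and all three items on Hilbert's list:
\begin{center}
\emph{``Which degree is needed to realize components of given shapes in a given position?''}
\end{center}

We first say how shape and position are recorded. Fix $n\geq2$. A \emph{hypersurface} of degree $d$ is the zero set $X\subset\RP^n$ of a real form of degree $d$ whose differential vanishes nowhere on $X$. We call its two-sided components \emph{sheets}. (If $d$ is odd there is also one one-sided component, which we disregard.) Every sheet separates $\RP^n$, so the regions into which the sheets cut $\RP^n$ are the vertices of a tree whose edges are the sheets. Choose any region as the root, and label each edge with the mod $2$ Betti numbers of its sheet. The labels satisfy
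\begin{equation}\label{eq:label}
b_0=1,\qquad b_i=b_{n-1-i},\qquad b_{(n-1)/2}\ \text{is even if $n$ is odd}.
\end{equation}
A \emph{scheme} is a finite rooted tree $T$, with at least one edge, whose edges are labelled by vectors of nonnegative integers satisfying \eqref{eq:label}. For curves this is the usual arrangement of ovals. For surfaces it gives the genus of every sheet and the nesting of the sheets. We write $\deg T$ for the least degree of a hypersurface with scheme $T$.

A \emph{nest of depth $\ell$} is a descending path of $\ell$ edges. Two nests are \emph{disjoint} if no edge of one is equal to, or lies below, an edge of the other. Let $N_\ell(T)$ be the largest number of pairwise disjoint nests of depth $\ell$, let $b(T)$ be the sum of all the entries of all the labels, and put
$$\Delta(T)=\max\Big\{b(T)^{1/n},\ \max_{\ell\geq1}\ \ell\,N_\ell(T)^{1/n}\Big\}.$$

\begin{thm}[The degree of a scheme]\label{main}
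There are positive constants $c_n,C_n$ such that every scheme $T$ satisfies
$$c_n\,\Delta(T)\leq \deg T\leq C_n\,\Delta(T).$$
The upper bound is achieved by a compact hypersurface of $\RR^n$, rooted at its unbounded region, whose components are unknotted spheres or connected sums of products of two spheres.
\end{thm}

Thus, up to a constant factor in the degree, the only restrictions on a scheme are the Thom--Milnor bound $b\leq Cd^n$ and the inequalities $N_\ell\leq C(d/\ell)^n$. Each of these is easily seen to be sharp on its own. The main content of the theorem is that they can all be saturated at once, with the nests of different depths placed inside one another in any manner and the handles distributed in any manner. Nests of different depths do not compete for the degree (Example \ref{ex:nests}).

For this reason the hypersurfaces of Theorem \ref{main} cannot in general be obtained by drawing a smooth picture with features of size $1/d$ and approximating it.

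\begin{thm}[Hypersurfaces of small reach]\label{reach}
For every large $d$ there is a compact hypersurface $X\subset\RR^n$ of degree at most $d$ with the following property. Every smooth hypersurface in the unit ball that is isotopic to $X$ in $\RR^n$ has two components at distance at most $C_n/(d\log d)$.
\end{thm}

Two limitations should be stated. A scheme does not record knotting or linking, so for $n\geq3$ it is coarser than the isotopy type. Also, our constants are far from optimal, and they say nothing about the question recalled in \cite{FLL} of how the maximal number of components, divided by $d^n$, behaves as $n\to\infty$ (see \cite{Bihan}).

\subsection{Comments on the proof}
Most of the work goes into the construction. We pass through a sequence of approximations of $T$, the $j$-th of which has degree of order $K^j$, where $K$ depends only on $n$. In the $j$-th approximation one sphere stands for up to $K^{h-j}$ nested sheets, where $K^h\approx\Delta(T)$. To go to the next approximation we replace every sphere by $K$ parallel copies and modify the result near $O(K^{nj})$ points. The degree is multiplied by exactly $K$. This is essential, since any further constant factor would be paid $h$ times. It is possible because the number of points where we may intervene is renewed at each stage, whatever was done at the earlier ones.

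The classical way to restrict nests is to pass a connected curve of low degree through them and apply B\'ezout's theorem. We avoid connected curves. From each nest we follow a random curve for a short time, until it meets a polar variety, and we repeat this inside the polar variety. After $n$ steps we reach a finite set, which is too small to meet many nests.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:upper} bounds the number of nests, and Section \ref{sec:lower} contains the construction. They are combined in Section \ref{sec:main}. Theorem \ref{reach} is proved in Section \ref{sec:reach}, and Section \ref{sec:examples} gives examples.

\subsection{Notes}
The bound on $b$ is due to Thom \cite{Thom} and Milnor \cite{Milnor}. Bounds on nests by means of lines and conics go back to Hilbert; the survey \cite{DK} discusses their extension to auxiliary curves of higher degree. For a union of hyperplanes, the analogue of Theorem \ref{thm:nest} is the packing lemma of Chazelle and Welzl \cite{CW}. Our proof uses Forster's theorem \cite{Forster} and the integration by parts of Chern, Levine and Nirenberg \cite{CLN}.

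The closest earlier construction is that of Orevkov and Kharlamov \cite{OK}, who realize enough trees to find the order of growth of the logarithm of the number of isotopy types of plane curves. Repeated doubling of a curve was introduced by Wiman \cite{Wiman}. The local modifications we use are a version of the gluing methods of Viro \cite{Viro} and Shustin \cite{Shustin}; we prove the form we need. Recent constructions of surfaces with various distributions of handles are in \cite{AS}.

On the random side, nesting trees were studied by Sarnak and Wigman \cite{SW}. Every fixed arrangement occurs locally with positive probability in the settings of \cite{GW,CS}. Deep nests of random curves are considered in \cite{Ancona,BK}.

\section{Schemes and patterns}\label{sec:prelim}

\subsection{Some notational conventions}
The letters $c,C$ denote positive constants which depend only on $n$, unless we say otherwise. Trees grow downward from the root, and the \emph{depth} of an edge is the distance from the root to its lower endpoint. For even $m$, a polynomial $F$ of degree at most $m$ on $\RR^n$ gives the smooth function $F/(1+|x|^2)^{m/2}$ on $\RP^n$. Closeness of polynomials is measured in $C^2(\RP^n)$.

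\subsection{Labels and nests}
The conditions \eqref{eq:label} follow from Poincar\'e duality and from the fact that a sheet bounds, so that its Euler characteristic is even. Conversely, every vector satisfying \eqref{eq:label} is the Betti vector of a connected sum of products $S^i\times S^{n-1-i}$ with $1\leq i\leq (n-1)/2$, the empty sum being $S^{n-1}$.

The \emph{height} of an edge is the largest depth of a nest that starts with it. Heights decrease strictly along a descending path, and below an edge of height greater than $\ell$ there is one of height $\ell$. Hence $N_\ell(T)$ is the number of edges of height exactly $\ell$.

\subsection{Patterns}
A \emph{pattern} in an $n$-manifold is the zero set $Z$ of a smooth function $F$, together with finitely many \emph{special points} on $Z$. These are of two kinds. The \emph{sites} are marked regular points of $F$. The \emph{nodes} are all the critical points of $F$ on $Z$; at each node a sign $\eta$ is given such that
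$$\eta F=y_1^2-y_2^2-\dots-y_n^2$$
in suitable local coordinates. Replacing $Z$ near each node by $\{\eta F=\tau\}$, with $\tau>0$ small, gives a smooth hypersurface. Its components are the \emph{sheets} of the pattern. A node is regarded as a \emph{contact} between the two sheets that come close to it, across the \emph{gap} $\{\eta F<\tau\}$. By the Morse lemma, a compact pattern changes only by an isotopy under a $C^2$-small perturbation of $F$ that retains the special points, or moves them slightly.

If we use $\{\eta F=-\tau\}$ instead, we say that the two sheets are \emph{joined by a tube} through the gap. When they are two different closed sheets in $\RR^n$, the result is their connected sum, and the tree of regions is \emph{folded}: the two edges are identified, and so are their endpoints away from the gap. A sphere is \emph{unknotted} if it bounds a smooth ball in $\RR^n\cup\{\infty\}$, in which case it does so on both sides. Two unknotted spheres joined by a tube form an unknotted sphere, since it bounds the boundary connected sum of two balls.

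\section{Upper bounds and random linear sections}\label{sec:upper}

Let $X=\{f=0\}\subset\RP^n$ be a hypersurface of degree $d$. For $x,y\in\RP^n$ let $\rho(x,y)$ be the least number of components of $X$ met by a path from $x$ to $y$. This function satisfies the triangle inequality, and $\rho(x,y)\leq1$ for $y$ near $x$.

\begin{thm}[The nest inequality]\label{thm:nest}
If $k\geq2$ points of $\RP^n\setminus X$ have mutual $\rho$-distances at least $\ell\geq1$, then $k\leq C(d/\ell)^n$.
\end{thm}

\subsection{A local form of B\'ezout's theorem}
Let $\omega=dd^c\log|z|$ be the Fubini--Study form of $\CP^{M-1}$, normalized so that $\int_V\omega^{\dim V}=\deg V$. For a real point $q$ put
$$\theta_q(z)=\frac{|\langle z,q\rangle|^2}{|z|^2|q|^2}.$$

\begin{lemma}\label{lemma:bezout}
Let $V\subset\CP^{M-1}$ be an algebraic set of pure dimension $s$, and let $\Pi$ be the intersection of $s$ independent, uniformly distributed real hyperplanes through $q$. Then
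$$\EE\,\#\big(V\cap\Pi\cap\{\theta_q\geq \tfrac12\}\big)\leq C_s\int_{V\cap\{\theta_q\geq1/4\}}\omega^s,$$
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. By iteration it suffices to show that, for an effective cycle $V$ of dimension $s\geq1$, one random hyperplane $H$ and $\frac14\leq\alpha<\beta\leq\frac12$,
\begin{equation}\label{eq:onestep}
\EE\int_{(V\cdot H)\cap\{\theta_q\geq\beta\}}\omega^{s-1}\leq C(\alpha,\beta)\int_{V\cap\{\theta_q\geq\alpha\}}\omega^s .
\end{equation}
Write $H=\{\langle a,z\rangle=0\}$, where $a$ is a standard Gaussian vector in the real space $q^\perp$. Almost surely $H$ contains no component of $V$. Let $\chi\colon\CP^{M-1}\to[0,1]$ be a smooth function of $\theta_q$, equal to $0$ where $\theta_q\leq\alpha$ and to $1$ where $\theta_q\geq\beta$. The first two derivatives of $\theta_q$ along geodesics are bounded independently of $M$, so $\pm dd^c\chi\leq C(\alpha,\beta)\,\omega$. The Poincar\'e--Lelong formula gives
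$$\int_{V\cdot H}\chi\,\omega^{s-1}=\int_V\chi\,\omega^s+\int_V\log\frac{|\langle a,z\rangle|}{|z|}\ dd^c\chi\wedge\omega^{s-1}.$$
On the support of $dd^c\chi$ we have $\alpha\leq\theta_q\leq\frac12$. For a unit vector $z$ there, the real or the imaginary part of $\langle a,z\rangle$ is a centered Gaussian of variance at least $\frac14$, while $\EE|\langle a,z\rangle|^2\leq1$. So $\EE\big|\log|\langle a,z\rangle|\big|$ is bounded by an absolute constant, and \eqref{eq:onestep} follows.
\end{proof}

\subsection{Descending by one dimension}
We recall Forster's theorem \cite[Theorem 4.1]{Forster}. If $x_1,\dots,x_k\in\RR^M$, with $k\geq M$, and any $M$ of these vectors are linearly independent, then after an invertible linear change of coordinates
$$\sum_{i=1}^k\frac{x_ix_i^{T}}{|x_i|^2}=\frac kM\,I.$$

\begin{prop}\label{prop:descent}
Let $A\geq1$, $m\geq2$ and $M=\binom{m+n}{n}$. Let $Y\subset\CP^n$ be a smooth complete intersection of dimension $j\geq1$, defined by real forms $Q_1,\dots,Q_{n-j}$ with degrees in $(m,Am]$, on which $f$ does not vanish identically. Let $q_1,\dots,q_k\in Y(\RR)$ with $k\geq M$. Then there is a real form $Q$ with degree in $(m,(n+2)Am]$ such that:
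\begin{enumerate}
\item $Y'=Y\cap\{Q=0\}$ is a smooth complete intersection, and $f\not\equiv0$ on $Y'$ if $j\geq2$;
\item for at least $k/8$ indices $i$ there is $q_i'\in Y'(\RR)$ with $\rho(q_i,q_i')\leq1+C_Ad/m$, where $C_A$ depends only on $n$ and $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $Y$ in $\CP^{M-1}$ by the forms of degree $m$. The variety $Y$ is irreducible, and its ideal is generated in degrees greater than $m$. Hence no hyperplane contains a nonempty open subset of $Y(\RR)$. Moving the $q_i$ slightly in $Y(\RR)$, which accounts for the term $1$ in (2), we may assume that any $M$ of them are linearly independent. Choose coordinates by Forster's theorem. Then $\sum_i\theta_{q_i}\equiv k/M$ on $\CP^{M-1}$, so no point lies in more than $4k/M$ of the sets $\{\theta_{q_i}\geq\frac14\}$.

Let $G_0,\dots,G_j$ be independent forms of degree $m$ which are standard Gaussian in these coordinates. Let $\Gamma_i\subset Y$ be the common zero set of those linear combinations of $G_1,\dots,G_j$ that vanish at $q_i$. For each $i$, it is distributed as the section of $Y$ by $j-1$ independent uniform hyperplanes through $q_i$. By Bertini's theorem it is almost surely a transverse intersection, hence a smooth curve. Put $U_i=\{\theta_{q_i}>\frac12\}$, and let $\nu_i$ be the number of zeros of $f$ on $\Gamma_i\cap U_i$. The set $Y\cap\{f=0\}$ has dimension $j-1$, and degree at most $d(Am)^{n-j}m^{j-1}$ in $\CP^{M-1}$. Since $M\geq m^n/n!$, Lemma \ref{lemma:bezout} gives
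$$\sum_i\EE\nu_i\leq C\,\frac{4k}{M}\,d\,A^nm^{n-1}\leq \frac k2\cdot\frac{C_Ad}{m}.$$
By Markov's inequality,
\begin{equation}\label{eq:markov}
\sum_i\PP\{\nu_i\leq C_Ad/m\}\geq k/2.
\end{equation}

Let $J$ be the Jacobian determinant of the $n+1$ forms $Q_1,\dots,Q_{n-j},G_0,\dots,G_j$. The form $G_0J$ has degree in $(m,(n+2)Am]$. Let $E_i$ be the event that its restriction to $\Gamma_i$ has a zero of odd order in the component of $\Gamma_i(\RR)\cap U_i$ containing $q_i$. We claim that
\begin{equation}\label{eq:quarter}
\PP\{E_i\mid G_1,\dots,G_j\}\geq\tfrac14 .
\end{equation}

Take a combination $G$ of $G_1,\dots,G_j$ with $G(q_i)\neq0$. The differentials of the $n-1$ equations of $\Gamma_i$ are independent along $\Gamma_i$. By Euler's identity, $J|_{\Gamma_i}$ is therefore locally a nonvanishing multiple of the Wronskian $G\dot G_0-G_0\dot G$. Almost surely the zeros of $G_0$ on the real circle of $\Gamma_i$ through $q_i$ are simple and are not zeros of $G$. They are then simple zeros of $G_0J$.

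Suppose first that this circle lies in $U_i$. If $G_0$ vanishes on it, then $E_i$ holds. If not, $G/G_0$ is almost surely a nonconstant analytic function on the circle. At its maximum $J$ has a zero of odd order, and again $E_i$ holds. Suppose next that the circle leaves $U_i$, and follow it from $q_i$ to the first point outside $U_i$. A lift of this arc to the unit sphere of $\RR^M$ has endpoints at angle $\pi/4$. So $G_0$ has opposite signs at the two endpoints with probability $\frac14$. This proves \eqref{eq:quarter}.

The numbers $\nu_i$ do not depend on $G_0$. By \eqref{eq:markov} and \eqref{eq:quarter}, for some choice of $G_0,\dots,G_j$ there are at least $k/8$ indices for which $E_i$ holds and $\nu_i\leq C_Ad/m$. Let $Q$ be a generic real form close to $G_0J$. It satisfies (1) by Bertini's theorem. Real zeros of odd order persist under perturbation, so for these indices $Q$ has a zero $q_i'$ joined to $q_i$ by an arc of $\Gamma_i(\RR)\cap U_i$. This arc meets $X$ in at most $\nu_i$ points.
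\end{proof}

\subsection{Proof of Theorem \ref{thm:nest}}
Put $A=(n+2)^n$ and $m=\lfloor k^{1/n}/(16A)\rfloor$. A line through two of the points shows that $\ell\leq d$, which settles the case $m<2$. Otherwise apply Proposition \ref{prop:descent} $n$ times, starting from $Y=\CP^n$. At every stage at least $8^{-n}k\geq(2Am)^n\geq M$ points remain. We end with a set of at most $(Am)^n$ points, and more than $(Am)^n$ of the original points lie within $\rho$-distance $n(1+Cd/m)$ of it. Two of them are that close to the same point, so
$$\ell\leq2n(1+Cd/m).$$
The original points lie in different components of $\RP^n\setminus X$. Thus $k\leq Cd^n$ by the Thom--Milnor bound, and $m\leq Cd$. We conclude that $\ell\leq Cd/m\leq C'dk^{-1/n}$. \qed

\section{Constructions by repeated refinement}\label{sec:lower}

The goal of this section is the following theorem.

\begin{thm}[The construction]\label{thm:construction}
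Every scheme $T$ is the scheme of a compact hypersurface in $\RR^n$, defined by a polynomial of even degree at most $C\Delta(T)$ with positive definite leading form. Its components are unknotted spheres or connected sums of products of two spheres.
\end{thm}

The proof repeats one operation, which we now describe. Let $K\geq3$ be odd. A \emph{model} is a pattern in $\RR^{n-1}\times\RR$ defined by a function
$$\Theta(v,u)=u^K+\vartheta_1(v)u^{K-1}+\dots+\vartheta_K(v)$$
with smooth coefficients, which equals $\prod_{a=1}^K(u-a)$ for large $|v|$. We require its special points to have distinct $v$-coordinates. Outside a compact set, a model consists of $K$ parallel hyperplanes, which we number $1,\dots,K$.

A \emph{refinement} of a compact pattern in $\RR^n$ is obtained as follows.
\begin{enumerate}
\item Replace every sheet by $K$ parallel copies.
\item At each contact, number the copies of both sheets starting from the gap, and choose $z\in\{0,\dots,K-1\}$. Join the two copies numbered $a$ by concentric tubes, for $a=1,\dots,z$. Either put the two copies numbered $z+1$ in contact, or leave them apart.
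\item At each site, replace the $K$ parallel discs by a model, either way up.
\end{enumerate}
The special points of the refinement are the contacts made in (2) and the special points of the models.

We call a pattern in $\RR^n$ \emph{algebraic of degree $m$} if it is defined by a polynomial of even degree $m$ with positive definite leading form, and the coordinates of its special points are algebraically independent over $\mathbb{Q}$.

Two lemmas are needed. The first says that a refinement multiplies the degree by exactly $K$. The second says that every scheme is reached by few refinements with few special points.

\begin{lemma}\label{lemma:algebraic}
For every finite set $\mathcal M$ of models there is $c_{\mathcal M}>0$ with the following property. If an algebraic pattern of degree $m$ has at most $c_{\mathcal M}m^n$ special points, then each of its refinements by models from $\mathcal M$ is isotopic to an algebraic pattern of degree $Km$.
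\end{lemma}

\begin{lemma}\label{lemma:tower}
There are an odd integer $K$, a finite set $\mathcal M$ of models and a finite set $\mathcal Z$ of compact patterns in $\RR^n$, all depending only on $n$, with the following property. If $h\geq1$ and $\Delta(T)\leq K^h$, there are patterns $Z_0,\dots,Z_h$ such that:
\begin{enumerate}
\item $Z_0\in\mathcal Z$, and $Z_{j+1}$ is a refinement of $Z_j$ by models from $\mathcal M$;
\item $Z_j$ has at most $CK^{nj}$ special points;
\item $Z_h$ is a smooth hypersurface with scheme $T$, whose components are as in Theorem \ref{thm:construction}.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lemma:algebraic}}
We may assume that $\mathcal M$ contains, with each model $\Theta$, its mirror image $-\Theta(v,K+1-u)$.

\smallskip\noindent\emph{Step 1: polynomial models.}
For an integer $r\geq1$, give the variables $v_i$ weight $1$ and $u$ weight $2r$. Put
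$$\Phi_0=\prod_{a=1}^K\big(u-a|v|^{2r}\big),$$
and let $\mathcal L$ be the span of the monomials $v^\beta u^i$ of weight less than $2rK$.

The coefficients $\vartheta_a$ of a model extend smoothly to the sphere $\RR^{n-1}\cup\{\infty\}$. Approximate them in $C^2$ by polynomial functions on this sphere, keeping their values at $\infty$ and their $1$-jets at the $v$-coordinates of the special points. The pattern changes by an isotopy. For every large $r$, the new $a$-th coefficient has the form $c_a(v)/(1+|v|^2)^{ra}$, where $c_a$ is $\vartheta_a(\infty)|v|^{2ra}$ plus a polynomial of lower degree. Substitute $u/(1+|v|^2)^r$ for $u$ and clear denominators. The model is now defined by a polynomial $\Phi_0+\lambda^*$ with $\lambda^*\in\mathcal L$.

We fix one $r$ that works for all of $\mathcal M$. We take it so large that the elements of $\mathcal L$ have arbitrary $1$-jets at the special points of each model. Polynomials $c_0(v)+c_1(v)u$ suffice for this.

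\smallskip\noindent\emph{Step 2: interpolation.}
Let $F$ define the given pattern, and let $\Sigma$ be its set of special points. If $\Sigma$ is empty, then $\prod_a(F-\e a)$ with small $\e$ does what is required. Otherwise put $w=\lceil|\Sigma|^{1/n}\rceil$ and $e=nw+1$. Polynomials of degree at most $nw$ take arbitrary values on any subset of the grid $\{1,\dots,w\}^n$. This is the nonvanishing of a determinant with integer coefficients, so by algebraic independence the same holds on $\Sigma$. Choose $L_p$, for $p\in\Sigma$, of degree less than $e$, equal to $1$ at $p$ and to $0$ on the rest of $\Sigma$. We take $c_{\mathcal M}$ so small that
\begin{equation}\label{eq:budget}
(2r+3)e\leq m .
\end{equation}
Define
$$g=\Big(1-\sum_{p\ \mathrm{site}}L_p\Big)^2+\sum_{p\ \mathrm{site}}|x-p|^2L_p^2,\qquad s=\sum_{p\ \mathrm{node}}s_p\,(3L_p^2-2L_p^3),$$
with numbers $s_p$ to be chosen. The polynomial $g\geq0$ vanishes exactly at the sites, where its Hessian is positive definite. The polynomial $s$ vanishes at the sites, and at a node $p$ we have $s=s_p$ and $ds=0$.

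\smallskip\noindent\emph{Step 3: copies and tubes.}
Fix a small $\e>0$ and put
$$F_0=\prod_{a=1}^K\big(F/\e-g^r(a+s)\big).$$
By \eqref{eq:budget} it has degree $Km$, and its leading form is positive definite. Away from the sites, its zero set consists of the level sets $\Psi=1,\dots,K$ of the function
$$\Psi=\frac{F}{\e g^r}-s .$$
These lie close to $\{F=0\}$, and the only critical points of $\Psi$ in $\{0\leq\Psi\leq K+1\}$ are the nodes. At a node $p$ the critical value is $-s_p$, and the Hessian is a positive multiple of that of $F$.

Suppose that $\eta=+1$ at $p$. The levels below $-s_p$ are then tubes, and they are the ones next to the gap. We take $-s_p=z+1$ if a contact is wanted, and $-s_p=z+\frac12$ if not. If $\eta=-1$ we take $K-z$ or $K-z+\frac12$ instead. Away from the sites, $\{F_0=0\}$ is now the required refinement.

\smallskip\noindent\emph{Step 4: inserting the models.}
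Near a site $p$ we use the coordinates $u=F/\e$ and $v=v_p$. Here $v_p$ is an affine map vanishing at $p$, with the required orientation, chosen so that $g=|v|^2$ up to terms of weight at least $3$. Then $F_0=\Phi_0$ up to terms of weight greater than $2rK$. For a family $\lambda=(\lambda^p)$ of elements $\lambda^p=\sum\lambda^p_{\beta i}v^\beta u^i$ of $\mathcal L$, and for $\delta>0$, put
$$F_{\delta,\lambda}=F_0+\sum_{p\ \mathrm{site}}\ \sum_{\beta,i}\lambda^p_{\beta i}\ \delta^{\,2r(K-i)-|\beta|}\ v_p^\beta\,(F/\e)^i\,L_p^{2r(K-i)} .$$
In each added term $|\beta|<2r(K-i)$. So the term has degree at most $im+2r(K-i)e\leq Km$, and it carries a positive power of $\delta$. It vanishes to second order at every node, and it has weight at least $2rK$ at every site other than $p$. Consequently, in the coordinates at $p$,
\begin{equation}\label{eq:limit}
\delta^{-2rK}F_{\delta,\lambda}(\delta v,\delta^{2r}u)\longrightarrow\Phi_0+\lambda^p\qquad(\delta\to0),
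\end{equation}
with all derivatives, uniformly for bounded $v,u,\lambda$.

Let $\Phi_0+\lambda^{*p}$ be the model to be inserted at $p$. For each $\delta$, choose new special points whose rescaled coordinates are within $\delta$ of those of the special points of the models. Choose them so that their coordinates and those of the old nodes are algebraically independent. We require the left side of \eqref{eq:limit} to vanish at the new sites, and to vanish with its differential at the new nodes. This is a system of affine equations in $\lambda$. It converges to a system which has the solution $\lambda^*$ and whose linear part is surjective, by Step 1. So it has a solution $\lambda(\delta)\to\lambda^*$. Put $F'=F_{\delta,\lambda(\delta)}$.

It remains to identify the pattern of $F'$. Near a site let
$$\|(v,u)\|=\max\big\{|v|,\ |u/(K+1)|^{1/2r}\big\}.$$
Where $\varrho=\|(v,u)\|$ is small and at least $\delta$, the weights computed above give
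$$|F'-\Phi_0|+\varrho^{2r}\,|\partial_u(F'-\Phi_0)|\leq C'\,(\varrho+\delta/\varrho)\,\varrho^{2rK},$$
with $C'$ independent of $\delta$. On $\{\varrho=1\}$ the zeros of $\Phi_0$ are simple in $u$. Fix a large $\Lambda$ and a small $\varrho_0$. In the shell $\Lambda\delta\leq\varrho\leq\varrho_0$, the zero set of $F'$ then consists of $K$ disjoint smooth graphs close to $u=a|v|^{2r}$, for $a=1,\dots,K$. In the box $\varrho\leq\Lambda\delta$ it is isotopic to the model for small $\delta$, by \eqref{eq:limit}. Outside the boxes $\varrho\leq\varrho_0$, the polynomial $F'$ tends to $F_0$ in $C^2$ and retains its nodes. Hence, for small $\delta$, it defines the required pattern and has a positive definite leading form. \qed

\subsection{Proof of Lemma \ref{lemma:tower}}
Fix $K\equiv1\pmod4$ with $K\geq30$, so large that
\begin{equation}\label{eq:K}
\frac K{10}+\log_2R+3\leq\frac{K-1}4,\qquad\text{where } R=2K^n.
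\end{equation}
Put $t=(K+1)/2$ and $\sigma_j=K^{h-j}$.

\smallskip\noindent\emph{Step 1: two kinds of models.}
A \emph{folding model} is obtained from the $K$ hyperplanes by choosing $a$ and joining each of the hyperplanes $a+1,\dots,K$ to the preceding one by a tube. The resulting sheet may carry a site.

To \emph{plant} next to a sheet, called the \emph{support}, is to put a new small sheet with empty interior on a chosen side of it. The new sheet is either an unknotted sphere, possibly with a site and possibly in contact with the support, or a product $S^i\times S^{n-1-i}$ with $1\leq i\leq n-2$, joined to the support by a tube. A \emph{planting model} is obtained from the folding model with $a=t$, without site, by finitely many plantings. Each support must be one of the sheets $1,\dots,t$ or a sphere planted earlier. The sheets $1,\dots,t$ have generation $0$, and the generation of a planted sheet is one more than that of its support. We allow at most $(K-1)/4$ generations.

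We must check that these are models in the sense defined above. We use two operations on $\Theta$ over a disc $U\subset\RR^{n-1}$.

(a) Suppose that two consecutive real roots are simple over $U$. They give a smooth factor $(u-\mu(v))^2-\phi(v)$ with $\phi>0$. Lower $\phi$ inside $U$ until it has a single nondegenerate zero, or until it is negative on a smaller disc. This makes a contact, or a tube.

(b) Suppose that over $U$ there are exactly $k\leq K-2$ real roots, all simple. Then $\Theta=\Theta_0\Theta_1$, where $\Theta_0$ is monic with these roots and $\Theta_1>0$. Let $\mu(v)$ run in a chosen interval complementary to the roots. Let $\phi$ be a small function for which $W=\{\phi\geq0\}$ is a compact domain in the interior of $U$ and $0$ is a regular value. Let $\chi$ be a cutoff function supported in $U$ and equal to $1$ near $W$. Replace $\Theta_1$ by
$$\chi\cdot\big((u-\mu)^2-\phi\big)(1+u^2)^{(K-k-2)/2}+(1-\chi)\,\Theta_1 .$$
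This adds one sheet, the double of $W$. It is an unknotted sphere if $W$ is a disc, and $S^i\times S^{n-1-i}$ if $W=S^i\times D^{n-1-i}$. Over the interior of $W$ there are now $k+2$ simple real roots.

Folding models are made by (a). For a planting model, note that $K-t$ is even. Make the tubes between the pairs $(t+1,t+2),\dots,(K-1,K)$ over one disc $\Omega$, and the remaining tubes elsewhere. Over $\Omega$ there are only $t$ real roots. Now plant by (b) and (a). Use disjoint small discs of $\Omega$ for the first generation, and put each later sheet over its own small disc inside the domain $W$ of its support. Each generation uses two more roots, and $K-t=2\cdot(K-1)/4$ are available.

\smallskip\noindent\emph{Step 2: sampling a tour of $T$.}
Realize each label of $T$ by a connected sum of products of spheres. For each summand put a \emph{token} at the lower endpoint of the corresponding edge. The \emph{tour} is a depth-first walk from the root back to the root. It crosses every edge twice, and it makes one idle step for each token, at the vertex of that token. It has at most $b(T)\leq K^{nh}$ steps.

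We claim that there are sets of times $P_0\subset P_1\subset\dots\subset P_h$, with $P_h$ the set of all times and $P_0$ containing $0$, $1$ and the last time, that have the following properties. A \emph{$j$-interval} is an interval between consecutive times of $P_j$.
\begin{itemize}
\item[(P1)] $|P_j|\leq CK^{nj}$.
\item[(P2)] For $j<h$, the vertices visited in a $j$-interval form a set of diameter at most $\sigma_j/10$.
\item[(P3)] For $j<h$, each $j$-interval is a union of at most $R$ of the $(j+1)$-intervals.
\end{itemize}

For $j<h$ let $\kappa=\lfloor\sigma_j/30\rfloor\geq\sigma_j/60$. The edges of height greater than $\kappa$ form, with the root, a subtree with
$$\sum_{\ell>\kappa}N_\ell\leq K^{nh}\sum_{\ell>\kappa}\ell^{-n}\leq K^{nh}\kappa^{1-n}$$
edges. Every vertex is within distance $\kappa$ of this subtree. Let $P'_j$ consist of the times $0$, $1$, the last time, and the end of every $\kappa$-th step made along an edge of the subtree. Then $|P_j'|\leq3+2(60K^j)^n$, and between consecutive times of $P'_j$ the tour stays in a set of diameter at most $3\kappa$. Now define $P_j$ downward from $j=h-1$ as the union of $P'_0,\dots,P'_j$ and of every $R$-th element of $P_{j+1}$. Properties (P2) and (P3) are clear. We also have $|P_j|\leq CK^{nj}+|P_{j+1}|/R$, which gives (P1) because $R=2K^n$.

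\smallskip\noindent\emph{Step 3: tracks and ports.}
Let $S_j$ be the smallest subtree containing the vertices visited at the times in $P_j$. Then $S_h=T$. For $j<h$, the tree $S_j$ has at most $|P_j|\sigma_j/10$ edges by (P2).

For $j<h$, a \emph{pendant} of $S_j$ is either a token at a vertex of $S_j$, or an edge leaving $S_j$ together with all edges and tokens below it. The vertex where it meets $S_j$ is its \emph{foot}. The tour goes through a pendant in one stretch, with no time of $P_j$ in the interior of that stretch. So each pendant belongs to one $j$-interval. By (P3), the pendants of one $j$-interval contain at most $R$ leaves of $S_{j+1}$ in total. The \emph{anchor} of a vertex is the edge just above it, and the anchor of the root is the first edge of the tour. The anchor of a pendant is that of its foot.

Split $S_0$, and the part of $S_{j+1}$ in each pendant of $S_j$, into descending paths called \emph{branches}. The rule is that a branch continues, at each vertex, along an edge with the largest number of leaves below it. A change of branch at least halves this number. Hence a descending path in the part of $S_{j+1}$ within one pendant changes branch at most $\log_2R$ times. The tree $S_j$ is the union of at most $|P_j|$ branches.

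A \emph{$j$-layer} is the set of edges whose depth lies in an interval $(i\sigma_j,(i+1)\sigma_j]$, with $i$ an integer. A \emph{$j$-track} is a nonempty intersection of a $j$-layer with a branch of $S_j$. For $j<h$ there are at most $3|P_j|$ of them. A track is \emph{late} if it does not start at the top of its layer. Its \emph{host} is then the track containing the edge just above it. A track is \emph{short} if it does not reach the bottom of its layer.

Let $D_j$ be the following rooted tree, whose edges are the $j$-tracks. A track in the top layer is attached to the root. Any other track is attached below the track that contains its ancestor edge at the bottom of the preceding layer. A late track and its host have the same upper endpoint in $D_j$, a short track has nothing below it, and $D_h=T$.

For $j<h$, each $j$-layer consists of $K$ layers of level $j+1$, its \emph{sublayers}. Call a pendant of $S_j$ \emph{outer} if its anchor is in one of the first $t$ sublayers of its layer, and \emph{inner} otherwise. A \emph{$j$-port} is a class of pendants that have the same $j$-interval, have their anchors in the same $j$-track, and are all outer or all inner.

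There are at most $14|P_j|$ ports. Indeed, group the vertices of $S_j$ according to the track containing their anchor. The groups are connected, and there is one for each track. So the tour, with each pendant collapsed to its foot, changes group at most $6|P_j|$ times. It changes interval at most $|P_j|$ times. At most $7|P_j|$ pairs (interval, track) can therefore occur.

For $j<h$, a pattern in $\RR^n$ has \emph{type $j$} if it satisfies the following.
\begin{itemize}
\item Its sheets are unknotted spheres. There is one for each $j$-track, and these are nested according to $D_j$. There is one more for each $j$-port, called its \emph{bud}. The bud is empty, and it lies in the region just outside or just inside the sphere of the port's track, according as the port is outer or inner.
\item Each late track is in contact with its host, and each bud with its track.
\item Each bud and each short track carries one site.
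\end{itemize}
There are no other special points, so their number is at most $34|P_j|\leq CK^{nj}$. A pattern has \emph{type $h$} if it has no special points, its tree is $T$, and each sheet is an unknotted sphere to which the summands named by its tokens have been joined by tubes.

\smallskip\noindent\emph{Step 4: from type $j$ to type $j+1$.}
Take a pattern of type $j<h$, and number the $K$ copies of each sphere from the outside. Copy $a$ of a track stands for the $a$-th sublayer of its layer. Call it \emph{genuine} if the track has an edge in this sublayer. The genuine copies correspond exactly to the $(j+1)$-tracks contained in $S_j$. Call the copies before the genuine ones \emph{early}, and those after them \emph{spare}. We refine as follows.
\begin{itemize}
\item[(i)] At the contact of a late track with its host, let $z$ be the number of early copies of the late track. Make a new contact if and only if its first genuine copy is a late $(j+1)$-track.
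\item[(ii)] At the site of a short track, use the folding model in which $a$ is the last genuine copy. Give it a site if and only if that $(j+1)$-track is short.
\item[(iii)] At the contact of a bud with its track, take $z=t$ and make no new contact. At the site of the bud use a planting model, with its hyperplanes numbered like the copies.
\end{itemize}

First leave out the planted sheets. Every copy that is not genuine is tied by one tube to another copy, as follows. An early copy is tied to the copy of the host with the same number, which is early or genuine. A spare copy is tied to the preceding copy. A copy of a bud is tied to a copy of its track or to the preceding copy of the bud. Following the ties always leads to a genuine copy. Thus the tubes form a forest, each of them joins two different sheets, and we obtain exactly one unknotted sphere for each genuine copy.

We next find the tree of these spheres. The copies of a bud form a path with a free end, which is folded onto copies of its track. After that the spare copies of a track form a path with a free end, which is folded onto the last genuine copy. These folds simply delete the paths. An early copy $a$ of a track is identified, through a chain of hosts, with the genuine copy containing the ancestor edge of that track at the bottom of sublayer $a$. This is the rule defining $D_{j+1}$. So the spheres are nested as the $(j+1)$-tracks of $S_j$ are in $D_{j+1}$. By (i) and (ii) they have the contacts and sites required among these tracks.

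Now we specify the plantings. By (iii), the first $t$ copies of a bud have been joined to the first $t$ copies of its track if the port is outer, and to the last $t$ if it is inner. So the $(j+1)$-track containing the anchor of any pendant of the port is available as a support of generation $0$. We plant three kinds of sheets.
\begin{itemize}
\item \emph{New tracks.} We plant the $(j+1)$-tracks inside the pendants of the port, from the top down. The support of such a track is the $(j+1)$-track containing the anchor of its top vertex. A late track is planted outside its support and in contact with it. A track starting at the root is planted outside its support, without contact. Any other track is planted inside its support, without contact. Short tracks receive a site.
\item \emph{New buds}, if $j+1<h$. A pendant of $S_{j+1}$ is contained in a pendant of $S_j$, and its anchor is either an edge of that larger pendant or the anchor of it. For each $(j+1)$-port choose one of its pendants, and use the $j$-port of the larger pendant. In its model we plant the new bud, with its site and its contact, on the required side of its track.
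\item \emph{Summands}, if $j+1=h$. Each token belongs to a pendant of $S_j$, and its edge is the anchor or an edge of that pendant. We plant the corresponding product of spheres next to the sphere of this edge and join the two by a tube.
\end{itemize}
The result has type $j+1$.

We check that these are allowed planting models, and that finitely many suffice. By (P2), a descending path in a pendant has at most $(K/10)\sigma_{j+1}$ edges. It meets at most $K/10+2$ layers of level $j+1$, and it changes branch at most $\log_2R$ times. So new tracks have generation at most $K/10+2+\log_2R$. Buds and summands add one generation, and \eqref{eq:K} applies.

One port plants at most $RK$ tracks. A new bud is determined by one of at most $R$ intervals, one of at most $RK+K$ tracks, and a side. In the last step there are at most $R$ tokens. So the number of plantings in one model is bounded in terms of $n$, and only finitely many combinatorial descriptions occur. Let $\mathcal M$ contain one model for each of them, together with the folding models.

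\smallskip\noindent\emph{Step 5: the first pattern.}
The depth of $T$ is at most $\Delta(T)\leq\sigma_0$, so all $0$-tracks lie in the top layer. A pattern of type $0$ can therefore be drawn by placing spheres one at a time, each host before the tracks it hosts and the buds last. It has at most $17|P_0|\leq C$ sheets. So there are finitely many combinatorial possibilities, and we let $\mathcal Z$ contain one pattern for each. Starting from it, Step 4 produces $Z_1,\dots,Z_h$. \qed

\subsection{Proof of Theorem \ref{thm:construction}}
Take $K,\mathcal M,\mathcal Z$ from Lemma \ref{lemma:tower}. Each pattern in $\mathcal Z$ is isotopic to an algebraic one. To see this, move its special points to algebraically independent positions, and define it by a smooth function on $\RP^n$ which is positive near infinity. Then approximate this function in $C^2$ by polynomials with the same $1$-jets at the special points. Multiplying by powers of $1+|x|^2$, we may give all these patterns the same degree $m_0$. We take $m_0$ so large that $c_{\mathcal M}m_0^n$ exceeds the constant in Lemma \ref{lemma:tower}(2).

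Let $h\geq1$ be the least integer with $K^h\geq\Delta(T)$. The pattern $Z_j$ has at most $c_{\mathcal M}(m_0K^j)^n$ special points. By Lemma \ref{lemma:algebraic} and induction, it is isotopic to an algebraic pattern of degree $m_0K^j$. For $j=h$ we obtain the required hypersurface, of degree $m_0K^h\leq m_0K\Delta(T)$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

The upper bound for $\deg T$ is Theorem \ref{thm:construction}. For the lower bound, let $X$ have degree $d$ and scheme $T$. The Thom--Milnor bound gives $b(T)\leq Cd^n$. Take $N_\ell$ disjoint nests of depth $\ell$, and choose a point off $X$ in the region at the bottom of each. A path between two of these points meets all $2\ell$ sheets of their two nests. If $N_\ell\geq2$, Theorem \ref{thm:nest} gives $\ell N_\ell^{1/n}\leq Cd$. If $N_\ell=1$, a line through the chosen point and the root region gives $\ell\leq d$. Hence $\Delta(T)\leq Cd$. \qed

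\section{Comparison with \cite{LS}}\label{sec:reach}

Lerario and Stecconi \cite{LS} bound the degree needed to realize a smooth hypersurface in a ball in terms of its reach. Concentric spheres show that no bound of this kind can be better than a constant times the inverse of the reach. The reach is at most half the distance between two components. So Theorem \ref{reach} shows that any such bound loses a factor $\log d$ on some hypersurfaces of degree $d$, however they are drawn.

\begin{proof}[Proof of Theorem \ref{reach}]
Let $T$ begin with a chain of $2^h$ edges. Below each chain of $2^i$ edges, $i\geq1$, attach $2^n$ chains of $2^{i-1}$ edges. Label every edge as a sphere. There are $2^{n(h-i)}$ chains of length $2^i$, and their edges have the heights $2^i,\dots,2^{i+1}-1$. It follows that $\Delta(T)\leq2^{h+1}$. By Theorem \ref{main}, $T$ is realized in degree at most $d$ for some $h$ with $2^h\geq cd$.

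Consider a hypersurface in the unit ball with this rooted tree, whose components are at mutual distance at least $\tau$. For a set $W$, let $r(W)$ be the radius of a ball of the same volume. Let $W$ be the interior of a component, and let $W'\neq\emptyset$ be the union of the interiors of the components directly inside it. Then $W$ contains the open $\tau$-neighborhood of $W'$, and the Brunn--Minkowski inequality gives $r(W)\geq r(W')+\tau$. Let $r_i$ be the least value of $r$ for the interior of the top component of a chain of length $2^i$. We obtain $r_i\geq2r_{i-1}+2^i\tau$ for $i\geq1$. Therefore $1\geq r_h\geq h2^h\tau$, and $\tau\leq C/(d\log d)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Surfaces]
Sheets in $\RP^3$ are orientable, so a scheme is a rooted tree with a genus $g_S$ on each edge $S$. Its least degree is comparable to
$$\max\Big\{\Big(\sum_S(1+g_S)\Big)^{1/3},\ \max_{\ell\geq1}\ \ell N_\ell^{1/3}\Big\}.$$
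Only the total genus enters. Moving handles from one sheet to another in any way changes the least degree by at most a fixed factor.
\end{example}

\begin{example}[Disjoint nests]\label{ex:nests}
Let $T$ consist of disjoint nests of spheres, of depths $\ell_1\geq\ell_2\geq\cdots$. For any scheme of spheres we have $b=2\sum_\ell N_\ell\leq4\max_\ell\ell^nN_\ell$. So $\deg T$ is comparable to $\max_i\ell_i\,i^{1/n}$. Taking $\ell_i=\lfloor d\,i^{-1/n}\rfloor$ for $i\leq d^n$, we obtain a hypersurface of degree $O(d)$ with
$$\sum_i\ell_i^n\geq c\,d^n\log d .$$
One might expect a nest of depth $\ell$ to use up an amount $\ell^n$ of a total budget $d^n$, as it does when nests are drawn in disjoint pieces of a Newton polytope. This example shows that no such inequality holds.
\end{example}

\begin{example}[Erasing components]
Erasing a sheet contracts an edge of the tree, and this increases neither $b$ nor any $N_\ell$. So if we keep an arbitrary nonempty subset of the sheets of a hypersurface of degree $d$, the scheme they form is realized in degree at most $Cd$.
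\end{example}

\begin{example}[Random hypersurfaces]
Consider an invariant Gaussian ensemble of degree $d$ in which all the weights are positive, such as the Kostlan or the real Fubini--Study ensemble (see \cite{FLL}). It gives positive probability to every nonempty open set of forms. A hypersurface from Theorem \ref{thm:construction} can be raised to any higher degree without changing its scheme, by multiplying its equation by a power of $x_0^2+\dots+x_n^2$ and, if necessary, by $x_0$. So a scheme $T$ occurs with positive probability if $\Delta(T)\leq cd$, and with probability zero if $\Delta(T)>Cd$.
\end{example}

\end{document}
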